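\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}[1]{\mathcal{M}_{#1}(\mathbb{C})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\rank}{rank}

\title[Asymptotic tensor freeness by linear algebra]{Asymptotic tensor freeness of partial transposes:\\ a proof by linear algebra}
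\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nechita and Park proved that independent, local unitary invariant families of random matrices are asymptotically tensor free, even after each family is enlarged by all its partial transposes. Under global unitary invariance, they showed that the partial transposes are also asymptotically free and tensor free from one another. We give a short proof of this theorem under the original hypotheses. Following Capitaine--Casalis and Gabriel, we regard cumulants as the coordinates of an expected tensor product along permutation operators. One application of the rank--nullity theorem then handles all partial transposes, and a comparison with independent copies extends the result from generators to algebras. The proof needs no Weingarten calculus, no orthogonally invariant matrices, no combinatorics of pairings, and no formula for cumulants of products.
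\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Voiculescu's theorem \cite{Voi91} explains the role of free probability in random matrix theory: large independent matrices with \emph{unitary invariant} (UI) laws behave like free variables. For matrices acting on a tensor product $\mathbb{C}^{d_1}\otimes\cdots\otimes\mathbb{C}^{d_r}$, as in quantum information theory, two new features appear. The natural symmetry is the weaker \emph{local unitary invariance} (LUI), and a matrix can be transposed on some of the tensor factors only.

Both features have received much attention. Mingo and Popa showed that a UI matrix is asymptotically free from its transpose \cite{MP16}, and went on to treat bipartite partial transposes of Wishart matrices \cite{MP19} and of UI matrices \cite{MP23}. Park and Youn \cite{PY24} considered multipartite Wishart matrices. Collins, Gurau, and Lionni \cite{CGL24} developed free cumulants for LUI random tensors. Nechita and Park \cite{NP25} introduced the notion of \emph{tensor freeness} used here, and their main theorem describes the joint limit of all the partial transposes of independent invariant families. Buc-d'Alch\'e and Lionni \cite{BL26} have since related the last two approaches, and have proved freeness at all orders for independent LUI families.

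Our purpose is to give a simpler proof of the theorem of Nechita and Park. In the statement, $D_N=d_{1,N}\cdots d_{r,N}$, each $d_{s,N}$ tends to infinity at an arbitrary rate, and $\W^{\ul t}$ is obtained from $\W$ by transposing the factors $s$ with $t_s=-1$. The other terms are defined in Section~\ref{sec:background}.

\begin{theorem}[{\cite[Theorems 1.1 and 8.8]{NP25}}]\label{thm:main}
Consider $L$ independent families $\W_N^{(1)},\ldots,\W_N^{(L)}$ of random matrices of size $D_N$.
\begin{enumerate}
\item Assume that every family is LUI, converges in tensor distribution, and has the tensor factorization property. Then the $L$ families $\bigcup_{\ul t\in\{\pm1\}^r}(\W_N^{(i)})^{\ul t}$, $i\in[L]$, are asymptotically tensor free.
\item Assume that every family is UI, converges in distribution, and has the factorization property. Then the $2^rL$ families $(\W_N^{(i)})^{\ul t}$, $i\in[L]$, $\ul t\in\{\pm1\}^r$, are asymptotically tensor free and asymptotically free.
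\end{enumerate}
\end{theorem}

To our knowledge, the original proof is the only previous proof of the full statement. It first takes the partial transposes of each family and then uses independence. The enlarged families are only invariant under local \emph{orthogonal} conjugation, so both the unitary and the orthogonal Weingarten calculi are needed. We proceed in the opposite order, and work with the deterministic tensor $\E[X_1\otimes\cdots\otimes X_p]$. There are three steps.
\begin{itemize}
\item This tensor is a linear combination of permutation operators, and its coefficients converge to the tensor free cumulants (Lemma~\ref{lem:coordinates}). Global invariance and independence can be read directly from the coefficients.
\item A partially transposed permutation operator is either another permutation operator or negligible. This is a dimension count (Lemma~\ref{lem:transpose}).
\item Families with vanishing mixed cumulants have the same limit as independent, locally rotated copies of themselves. Independence and invariance pass to polynomials, so the vanishing passes to the generated algebras (Lemma~\ref{lem:generators}).
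\end{itemize}
Table~\ref{tbl:comparison} shows what these steps replace. We use the definitions of \cite{NP25} but none of its results. The only theorems we quote are Schur--Weyl duality and Speicher's characterization of freeness, both stated in Section~\ref{sec:classical}.

\begin{table}[htb]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{0.2\textwidth}|p{0.43\textwidth}|p{0.27\textwidth}|}
\hline
Task & Tools in \cite{NP25} & Tools here\\ \hline
Global invariance & unitary Weingarten asymptotics & Lemma~\ref{lem:coordinates}, used twice\\ \hline
Independence & orthogonal Weingarten asymptotics, geodesics of pairings & factorization of an expectation\\ \hline
Partial transposes & a further Weingarten expansion, a geodesic lemma quoted from \cite{MP19} & rank--nullity\\ \hline
Generated algebras & cumulants of products, cumulants with a unit argument & independent copies\\ \hline
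Usual freeness & Voiculescu's theorem, marginal laws of partial transposes, associativity & the identity \eqref{eq:diagonal}\\ \hline
\end{tabular}
\medskip
\caption{The ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tbl:comparison}
\end{table}

Let us make precise what is borrowed. For $r=1$, the interpretation of matrix cumulants as coordinates is due to Capitaine and Casalis \cite{CC06,CC08}. Gabriel \cite{Gab15a,Gab15b} developed it into a general approach to asymptotic freeness, which covers freeness from the full transpose; see also \cite[Section 5.2]{CDG22}. Our first step is this method with $r$ tensor factors, and related finite size cumulants of tensors are studied in \cite{CGL24,BL26}. The \emph{statement} of Lemma~\ref{lem:transpose} is known in other languages: see \cite[Section 4]{MP19}, and the fact in \cite{Gab15a} that a Brauer diagram lying below a permutation is a permutation. Counting cycles by dimensions of fixed spaces is a classical device, see for instance \cite{BW02}. A comparison between the transpose of a Haar reflection and an independent copy, also based on a triangular limiting matrix, appears in \cite[Lemma J.21]{QN26}. Finally, the cumulant formulas \eqref{eq:global}, \eqref{eq:independent}, and \eqref{eq:transposed} are stated or implicit in \cite{NP25}. What we contribute is the dimension count for Lemma~\ref{lem:transpose}, the proof of Lemma~\ref{lem:generators}, and the resulting short route to Theorem~\ref{thm:main}. This route also shows exactly which LUI families have tensor free partial transposes (Corollary~\ref{cor:criterion}). The central limit theorem and the results on orthogonal invariance and tensor embeddings in \cite{NP25} are separate statements, which we do not revisit.

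Section~\ref{sec:background} collects the definitions. Section~\ref{sec:coordinates} identifies cumulants with coordinates and treats global invariance. Section~\ref{sec:independent} deals with independent families and with generated algebras. Section~\ref{sec:transposes} treats partial transposes and completes the proof.

\section{Background on permutations and tensor free probability}\label{sec:background}

In this section, we fix the notation, which follows \cite{NP25}, and recall a few elementary facts.

\subsection{Permutations}

Let $S_p$ be the symmetric group of $[p]=\{1,\ldots,p\}$. We write $\#\sigma$ for the number of cycles of $\sigma$, and call the underlying sets of the cycles its \emph{orbits}. The \emph{length} $|\sigma|=p-\#\sigma$ is the least number of transpositions with product $\sigma$. Hence $|\beta|+|\beta^{-1}\alpha|\geq|\alpha|$, and we write $\beta\leq\alpha$ in the case of equality.

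Underlined letters denote tuples. On $S_p^r$, the order and the disjoint union $\sqcup$ are taken componentwise. A permutation $\sigma$ \emph{preserves} a function $f$ on $[p]$ if $f\circ\sigma=f$, that is, if $f$ is constant on the orbits of $\sigma$. A tuple $\ul\sigma$ preserves $f$ if every $\sigma_s$ does.

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item If $\beta,\beta'\leq\alpha$ have the same orbits, then $\beta=\beta'$.
\item The permutations below $\alpha\sqcup\alpha'$ are exactly the $\beta\sqcup\beta'$ with $\beta\leq\alpha$ and $\beta'\leq\alpha'$.
\end{enumerate}
\end{lemma}
\begin{proof}
This is standard \cite{Bia97}. If $\beta\leq\alpha$, then $\beta$ is obtained by multiplying $\alpha$ by $\#\beta-\#\alpha$ transpositions. Each multiplication either merges two cycles or cuts one cycle into two arcs, so all of them must be cuts. Thus every cycle of $\beta$ lies in a cycle of $\alpha$ and inherits its cyclic order. This gives (1). It also gives (2), because lengths add over disjoint unions.
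\end{proof}

\subsection{Tensor moments and tensor free cumulants}

For $\alpha\in S_p$, let $\tr_\alpha$ be the linear form on $\M{d}^{\otimes p}$ given on matrix units by
\begin{equation}\label{eq:trace}
\tr_\alpha(E_{a_1b_1}\otimes\cdots\otimes E_{a_pb_p})=d^{-\#\alpha}\,\one\{b_k=a_{\alpha(k)}\text{ for all }k\}.
\end{equation}
Thus $\tr_\alpha(X_1\otimes\cdots\otimes X_p)$ is the product of the normalized traces $\tr(X_{k_1}\cdots X_{k_n})$ over the cycles $(k_1\cdots k_n)$ of $\alpha$. From now on, we mostly omit the index $N$. We identify $\M{D}^{\otimes p}$ with $\bigotimes_{s=1}^r\M{d_s}^{\otimes p}$, and define the \emph{tensor trace invariants} $\tr_{\ul\alpha}:=\bigotimes_{s}\tr_{\alpha_s}$ for $\ul\alpha\in S_p^r$. The value $\tr_{\ul\alpha}(X_1\otimes\cdots\otimes X_p)$ is unchanged if all the $X_k$ are conjugated by the same \emph{local unitary} $U_1\otimes\cdots\otimes U_r$.

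A \emph{family} $\W$ consists of $D\times D$ random matrices indexed by a set which does not depend on $N$. All entries have finite moments of every order. The family is UI (resp.\ LUI) if its joint law is invariant under conjugation by every unitary (resp.\ local unitary).

\begin{definition}
A family $\W$ \emph{converges in tensor distribution} if the \emph{tensor moments}
\[
\varphi_{\ul\alpha}(\ul X):=\lim_{N\to\infty}\tr_{\ul\alpha}\big(\E[X_1\otimes\cdots\otimes X_p]\big)
\]
exist for all $p$, all $\ul\alpha\in S_p^r$, and all $\ul X=(X_1,\ldots,X_p)$ in $\W$. Its \emph{tensor free cumulants} are then defined by
\begin{equation}\label{eq:moment-cumulant}
\varphi_{\ul\alpha}(\ul X)=\sum_{\ul\beta\leq\ul\alpha}\kappa_{\ul\beta}(\ul X),\qquad\ul\alpha\in S_p^r.
\end{equation}
Such a family has the \emph{tensor factorization property} if its moments are \emph{multiplicative}, that is, $\varphi_{\ul\alpha\sqcup\ul\alpha'}(\ul X,\ul X')=\varphi_{\ul\alpha}(\ul X)\,\varphi_{\ul\alpha'}(\ul X')$.
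\end{definition}

The system \eqref{eq:moment-cumulant} is unitriangular when tuples are listed by increasing total length, so it has a unique solution. Moments and cumulants are invariant under relabeling of $[p]$, and we may therefore index their arguments by any finite set.

The moments are multiplicative if and only if the cumulants are. Indeed, by Lemma~\ref{lem:order}(2), the two arrays $\kappa_{\ul\beta\sqcup\ul\beta'}(\ul X,\ul X')$ and $\kappa_{\ul\beta}(\ul X)\kappa_{\ul\beta'}(\ul X')$ are sent by the same unitriangular map to $\varphi_{\ul\alpha\sqcup\ul\alpha'}(\ul X,\ul X')$ and $\varphi_{\ul\alpha}(\ul X)\varphi_{\ul\alpha'}(\ul X')$, respectively.

The usual notions correspond to $r=1$, where $\mathbb{C}^D$ is regarded as a single factor. In particular, a family \emph{converges in distribution and has the factorization property} precisely when its moments for $r=1$ exist and are multiplicative. These moments are the $\varphi_{(\alpha,\ldots,\alpha)}$, and we denote the corresponding cumulants by $\tilde\kappa_\alpha$.

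\subsection{Tensor free independence}\label{sec:limit-space}

A \emph{tensor probability space} \cite[Definition 3.1]{NP25} is a unital algebra with a unital trace $\varphi$ and multilinear forms $\varphi_{\ul\alpha}$ obeying five rules:
\begin{itemize}
\item the forms are invariant under relabeling;
\item an argument equal to $1$ can be erased;
\item if $\alpha_s(k)=l\neq k$ for all $s$, the arguments $x_k,x_l$ can be merged into $x_kx_l$;\footnote{The product is printed in the opposite order in \cite{NP25}. We use the order imposed by the fifth rule and by the matrix example given there.}
\item the forms are multiplicative;
\item $\varphi_{(\alpha,\ldots,\alpha)}(\ul x)$ is the product of the $\varphi(x_{k_1}\cdots x_{k_n})$ over the cycles $(k_1\cdots k_n)$ of $\alpha$.
\end{itemize}
Cumulants in such a space are again defined by \eqref{eq:moment-cumulant}.

\begin{definition}
Unital subalgebras $(\A_i)_{i\in I}$ are \emph{tensor free} if, for all $f:[p]\to I$ and $x_k\in\A_{f(k)}$, we have $\kappa_{\ul\beta}(x_1,\ldots,x_p)=0$ unless $\ul\beta$ preserves $f$. Families of random matrices are \emph{asymptotically tensor free} if their joint tensor moments exist and are those of families generating tensor free subalgebras of a tensor probability space.
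\end{definition}

There is a canonical choice of this space. A trace invariant of monomials is a trace invariant of their letters: in every $\alpha_s$, replace $k$ by the string of letters of the $k$-th monomial. The normalizations agree, since a cycle disappears only if it carries identity matrices alone, and then it contributes $d_s/d_s=1$. Hence, if $\W$ converges in tensor distribution, so does the family of all polynomials in $\W$, and \emph{the limit for polynomials is determined by the limit for $\W$}. This defines forms $\varphi_{\ul\alpha}$ on the free algebra $\mathbb{C}\langle\W\rangle$ over the index set of $\W$. Traciality and the first three rules hold already for each $N$. If $\W$ has the tensor factorization property, the fourth rule holds, and the fifth follows from the others. In that case $\mathbb{C}\langle\W\rangle$ is a tensor probability space.

\subsection{Two classical theorems}\label{sec:classical}

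\begin{theorem}[Schur--Weyl duality, \cite{Wey39}]\label{thm:SW}
An element of $\M{d}^{\otimes p}$ which commutes with $U^{\otimes p}$ for every unitary $U$ is a linear combination of the operators permuting the factors of $(\mathbb{C}^d)^{\otimes p}$.
\end{theorem}

Only the case $d\geq p$ is needed, and it has a well-known short proof. Such an element $T$ commutes with $A^{\otimes p}$ for every matrix $A$, since the unitary group is Zariski dense in $\M{d}$. Taking $A$ diagonal shows that $T(e_1\otimes\cdots\otimes e_p)=\sum_\sigma c_\sigma\,e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(p)}$. Applying a general $A^{\otimes p}$ replaces $e_1,\ldots,e_p$ in this identity by arbitrary vectors.

\begin{theorem}[Speicher, {\cite[Theorem 11.16]{NS06}}]\label{thm:Speicher}
Unital subalgebras $(\A_i)_{i\in I}$ of a non-commutative probability space are free if and only if the $p$-th free cumulant of $x_1,\ldots,x_p$ vanishes whenever $x_k\in\A_{f(k)}$ and $f$ is not constant.
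\end{theorem}

In our notation, the $p$-th free cumulant is $\tilde\kappa_{(1\,2\,\cdots\,p)}$, by the usual identification of non-crossing partitions with the permutations below $(1\,2\,\cdots\,p)$ \cite{Bia97}. So for $r=1$, tensor free algebras are free.

\section{Tensor free cumulants of invariant random matrices}\label{sec:coordinates}

In this section, we express the cumulants of an LUI family as limits of coordinates. We normalize the permutation operators as follows:
\[
B_\sigma:=d^{-|\sigma|}\sum_{v\in[d]^p}\bigotimes_{k=1}^pE_{v_k\,v_{\sigma(k)}}\in\M{d}^{\otimes p},
\qquad
B_{\ul\sigma}:=\bigotimes_{s=1}^rB_{\sigma_s}\in\M{D}^{\otimes p},
\]
where $B_{\sigma_s}$ is formed with $d=d_s$. Two identities are immediate. We have $B_{\ul\sigma\sqcup\ul\sigma'}=B_{\ul\sigma}\otimes B_{\ul\sigma'}$, and the operator $B_\sigma$ formed with $d=D$ equals $B_{(\sigma,\ldots,\sigma)}$.

\begin{lemma}\label{lem:coordinates}
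Let $X_1,\ldots,X_p$ belong to an LUI family. Then there are scalars $c_N(\ul\sigma)$ such that
\begin{equation}\label{eq:expansion}
\E[X_1\otimes\cdots\otimes X_p]=\sum_{\ul\sigma\in S_p^r}c_N(\ul\sigma)\,B_{\ul\sigma}.
\end{equation}
For any such expansion, all the limits $\varphi_{\ul\alpha}(\ul X)$ exist if and only if all the $c_N(\ul\sigma)$ converge. In that case, $c_N(\ul\sigma)\to\kappa_{\ul\sigma}(\ul X)$.
\end{lemma}
\begin{proof}
The left-hand side commutes with $\bigotimes_sU_s^{\otimes p}$ for all unitaries $U_1,\ldots,U_r$. Theorem~\ref{thm:SW}, applied to each factor $\M{d_s}^{\otimes p}$, gives \eqref{eq:expansion}.

The equations $v_{\sigma(k)}=v_{\alpha(k)}$, $k\in[p]$, have $d^{\#(\sigma^{-1}\alpha)}$ solutions in $[d]^p$. By \eqref{eq:trace} and the triangle inequality,
\begin{equation}\label{eq:gram}
G_N(\ul\alpha,\ul\sigma):=\tr_{\ul\alpha}(B_{\ul\sigma})=\prod_{s=1}^rd_s^{\,|\alpha_s|-|\sigma_s|-|\sigma_s^{-1}\alpha_s|}\longrightarrow G(\ul\alpha,\ul\sigma):=\one\{\ul\sigma\leq\ul\alpha\}.
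\end{equation}
These matrices have a fixed size and $G$ is unitriangular, so $G_N$ is eventually invertible and $G_N^{-1}\to G^{-1}$. The trace invariants of \eqref{eq:expansion} form the vector $G_Nc_N$, which therefore converges if and only if $c_N$ does. The limits satisfy $\varphi=G\lim c_N$, and this is the system \eqref{eq:moment-cumulant}.
\end{proof}

\begin{proposition}\label{prop:global}
A UI family which converges in distribution and has the factorization property also converges in tensor distribution and has the tensor factorization property. Its cumulants are
\begin{equation}\label{eq:global}
\kappa_{\ul\sigma}(\ul X)=\one\{\sigma_1=\cdots=\sigma_r\}\,\tilde\kappa_{\sigma_1}(\ul X).
\end{equation}
\end{proposition}
\begin{proof}
Lemma~\ref{lem:coordinates}, for the single factor $\mathbb{C}^D$, gives
\[
\E[X_1\otimes\cdots\otimes X_p]=\sum_{\sigma\in S_p}\big(\tilde\kappa_\sigma(\ul X)+o(1)\big)B_{(\sigma,\ldots,\sigma)}.
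\]
This is also an expansion \eqref{eq:expansion} for $r$ factors, so the same lemma gives convergence and \eqref{eq:global}. The right-hand side of \eqref{eq:global} is multiplicative because $\tilde\kappa$ is.
\end{proof}

\section{Asymptotic tensor freeness and independent families}\label{sec:independent}

We first compute the joint cumulants of independent LUI families. We then use such families as models for arbitrary ones.

\begin{proposition}\label{prop:independent}
Let $(\W^{(i)})_{i\in I}$ be finitely many independent LUI families, each converging in tensor distribution. Then their union is LUI and converges in tensor distribution. For $X_k\in\W^{(f(k))}$, we have
\begin{equation}\label{eq:independent}
\kappa_{\ul\sigma}(\ul X)=
\begin{cases}
\displaystyle\prod_{i\in f([p])}\kappa_{\ul\sigma|_{f^{-1}(i)}}\big((X_k)_{k\in f^{-1}(i)}\big)&\text{if $\ul\sigma$ preserves $f$},\\
0&\text{otherwise}.
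\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
The joint law is a product of invariant laws, so it is invariant. By independence, with each factor kept in its original position,
\[
\E[X_1\otimes\cdots\otimes X_p]=\bigotimes_{i\in f([p])}\E\Big[\bigotimes_{k\in f^{-1}(i)}X_k\Big].
\]
Expand each expectation on the right by Lemma~\ref{lem:coordinates}, and use $B_{\ul\sigma}\otimes B_{\ul\sigma'}=B_{\ul\sigma\sqcup\ul\sigma'}$. The result is an expansion \eqref{eq:expansion} whose coefficients converge to the right-hand side of \eqref{eq:independent}. A second application of Lemma~\ref{lem:coordinates} concludes.
\end{proof}

Tensor freeness concerns whole algebras. The next lemma, which assumes neither independence nor invariance, shows that it is enough to look at the generators.

\begin{lemma}\label{lem:generators}
Let $(\Y^{(i)})_{i\in I}$ be finitely many families whose union $\Y$ converges in tensor distribution and has multiplicative cumulants. Suppose that, for all $f:[p]\to I$ and $Y_k\in\Y^{(f(k))}$, we have $\kappa_{\ul\beta}(\ul Y)=0$ unless $\ul\beta$ preserves $f$. Then the families $\Y^{(i)}$ are asymptotically tensor free.
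\end{lemma}
\begin{proof}
For each $i$, let $\Z^{(i)}$ be a copy of $\Y^{(i)}$ conjugated by a Haar random local unitary, where all the copies and all the unitaries are independent. The families $\Z^{(i)}$ are independent and LUI, and $\Z^{(i)}$ has the same tensor moments as $\Y^{(i)}$. The joint cumulants of the $\Z^{(i)}$ are given by \eqref{eq:independent}. By hypothesis, so are those of the $\Y^{(i)}$. The two unions thus have the same tensor moments, and by Section~\ref{sec:limit-space} they define the same tensor probability space $\mathbb{C}\langle\Y\rangle$.

Now replace each $\Z^{(i)}$ by the family of all polynomials in $\Z^{(i)}$, constants included. These families are still independent, LUI, and convergent in tensor distribution. For them, the second case of \eqref{eq:independent} says exactly that the subalgebras $\mathbb{C}\langle\Y^{(i)}\rangle$ are tensor free.
\end{proof}

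\section{Asymptotic tensor freeness of partial transposes}\label{sec:transposes}

Partial transposition is linear, so it can be applied to \eqref{eq:expansion} term by term. We only need to know its effect on a single operator $B_\sigma$.

\subsection{Partial transposes of permutation operators}

For $\eps:[p]\to\{\pm1\}$ and $T\in\M{d}^{\otimes p}$, let $T^\eps$ be obtained from $T$ by transposing the positions $k$ with $\eps(k)=-1$. If $\sigma$ preserves $\eps$, let $\sigma^\eps$ be obtained from $\sigma$ by reversing the cycles on which $\eps=-1$. The map $\sigma\mapsto\sigma^\eps$ is an involution of the set of permutations preserving $\eps$, and it does not change the orbits.

\begin{lemma}\label{lem:transpose}
Let $\sigma\in S_p$ and $\eps:[p]\to\{\pm1\}$.
\begin{enumerate}
\item If $\sigma$ preserves $\eps$, then $(B_\sigma)^\eps=B_{\sigma^\eps}$.
\item Otherwise, $0\leq\tr_\alpha\big((B_\sigma)^\eps\big)\leq1/d$ for every $\alpha\in S_p$.
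\end{enumerate}
\end{lemma}
\begin{proof}
(1) The operator $B_\sigma$ is a tensor product over the cycles of $\sigma$, and the transpose of a permutation operator is its inverse.

(2) For $v\in\mathbb{R}^p$, define $a(v),b(v)\in\mathbb{R}^p$ by
\[
\big(a_k(v),b_k(v)\big):=
\begin{cases}
(v_k,\,v_{\sigma(k)})&\text{if }\eps(k)=1,\\
(v_{\sigma(k)},\,v_k)&\text{if }\eps(k)=-1,
\end{cases}
\]
so that $(B_\sigma)^\eps=d^{-|\sigma|}\sum_{v\in[d]^p}\bigotimes_kE_{a_k(v)\,b_k(v)}$. Consider the subspace
\[
K:=\{v\in\mathbb{R}^p: b_k(v)=a_{\alpha(k)}(v)\text{ for all }k\}.
\]
Each of its equations identifies two coordinates of $v$, so $\Card(K\cap[d]^p)=d^{\dim K}$. By \eqref{eq:trace},
\[
\tr_\alpha\big((B_\sigma)^\eps\big)=d^{\,\dim K-\#\alpha-|\sigma|}.
\]
We bound $\dim K$ by means of the linear map
\[
\partial:K\to\mathbb{R}^p,\qquad(\partial v)_k:=a_k(v)-b_k(v)=\eps(k)\,(v_k-v_{\sigma(k)}).
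\]

\emph{The kernel.} If $\partial v=0$, then $a(v)=b(v)=v$, and the equations of $K$ become $v_k=v_{\alpha(k)}$. Hence $\dim\ker\partial\leq\#\alpha$.

\emph{The image.} Every $w=\partial v$ satisfies
\[
\sum_{k\in C}\eps(k)\,w_k=0\quad\text{for each orbit $C$ of $\sigma$},\qquad\text{and}\qquad\sum_{k=1}^pw_k=0.
\]
The first sums telescope, and the last one vanishes because $b(v)$ is a rearrangement of $a(v)$ for $v\in K$. The first $\#\sigma$ linear forms have disjoint supports. The last one is not a combination of them, since $\eps$ takes both signs on some orbit. So we have $\#\sigma+1$ independent constraints, and $\rank\partial\leq p-\#\sigma-1=|\sigma|-1$.

By the rank--nullity theorem, $\dim K\leq\#\alpha+|\sigma|-1$.
\end{proof}

\begin{example}
For $\sigma=(1\,2)$ and $\eps=(1,-1)$, the operator $(B_\sigma)^\eps=\frac1d\sum_{i,j}E_{ij}\otimes E_{ij}$ is the maximally entangled state. Its two trace invariants are $1/d^2$ and $1/d$, so the bound in (2) is attained.
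\end{example}

\subsection{Partial transposes of invariant families}

Consider matrices $Y_k=X_k^{\ul t(k)}$ with $\ul t(k)\in\{\pm1\}^r$, $k\in[p]$. For each tensor factor $s$, we record the signs in the function $\eps_s(k):=t_s(k)$.

\begin{proposition}\label{prop:transposed}
If an LUI family $\W$ converges in tensor distribution, then so does $\bigcup_{\ul t}\W^{\ul t}$. For $X_k\in\W$ and $Y_k=X_k^{\ul t(k)}$, we have
\begin{equation}\label{eq:transposed}
\kappa_{\ul\beta}(\ul Y)=
\begin{cases}
\kappa_{(\beta_1^{\eps_1},\ldots,\beta_r^{\eps_r})}(\ul X)&\text{if $\beta_s$ preserves $\eps_s$ for every $s$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
Transposing \eqref{eq:expansion} and applying $\tr_{\ul\alpha}$, we obtain
\[
\tr_{\ul\alpha}\big(\E[Y_1\otimes\cdots\otimes Y_p]\big)=\sum_{\ul\sigma\in S_p^r}c_N(\ul\sigma)\prod_{s=1}^r\tr_{\alpha_s}\big((B_{\sigma_s})^{\eps_s}\big).
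\]
Here $c_N(\ul\sigma)\to\kappa_{\ul\sigma}(\ul X)$. By Lemma~\ref{lem:transpose} and \eqref{eq:gram}, the $s$-th factor of the product tends to $1$ if $\sigma_s$ preserves $\eps_s$ and $\sigma_s^{\eps_s}\leq\alpha_s$, and to $0$ otherwise. After the change of variables $\beta_s=\sigma_s^{\eps_s}$, the limit is the sum over $\ul\beta\leq\ul\alpha$ of the right-hand side of \eqref{eq:transposed}. The claim follows from the uniqueness of the solution of \eqref{eq:moment-cumulant}.
\end{proof}

It remains to combine the three cumulant formulas.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By Proposition~\ref{prop:global}, the hypotheses of (2) imply those of (1). In both cases, Propositions~\ref{prop:independent} and~\ref{prop:transposed} show that the family of all partial transposes of $\bigcup_i\W^{(i)}$ converges in tensor distribution. Its cumulants are multiplicative, because those of each $\W^{(i)}$ are, and because the formulas \eqref{eq:independent} and \eqref{eq:transposed} respect disjoint unions.

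Let $Y_k=X_k^{\ul t(k)}$ with $X_k\in\W^{(f(k))}$, and suppose that $\kappa_{\ul\beta}(\ul Y)\neq0$. By \eqref{eq:transposed}, each $\beta_s$ preserves $\eps_s$, and $\kappa_{\ul\sigma}(\ul X)\neq0$ for $\sigma_s:=\beta_s^{\eps_s}$. Recall that $\sigma_s$ and $\beta_s$ have the same orbits.

\smallskip
(1) By \eqref{eq:independent}, $\ul\sigma$ preserves $f$, hence so does $\ul\beta$. Lemma~\ref{lem:generators} gives the assertion.

\smallskip
(2) By \eqref{eq:independent} and \eqref{eq:global}, the permutations $\sigma_1,\ldots,\sigma_r$ agree on each $f^{-1}(i)$, so they are equal. Therefore
\begin{equation}\label{eq:orbits}
\beta_1,\ldots,\beta_r\text{ have the same orbits.}
\end{equation}
The functions $f,\eps_1,\ldots,\eps_r$ are all constant on these common orbits. In other words, $\ul\beta$ preserves the labeling $g(k):=(f(k),\ul t(k))$. By Lemma~\ref{lem:generators}, the $2^rL$ families are asymptotically tensor free.

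For the usual freeness, let $\alpha\in S_p$. By Lemma~\ref{lem:order}(1), a tuple $\ul\beta\leq(\alpha,\ldots,\alpha)$ satisfying \eqref{eq:orbits} has equal components. So \eqref{eq:moment-cumulant} reduces to
\[
\varphi_{(\alpha,\ldots,\alpha)}(\ul Y)=\sum_{\beta\leq\alpha}\kappa_{(\beta,\ldots,\beta)}(\ul Y),\qquad\alpha\in S_p.
\]
This is the system which defines $\tilde\kappa$, whence
\begin{equation}\label{eq:diagonal}
\tilde\kappa_\beta(\ul Y)=\kappa_{(\beta,\ldots,\beta)}(\ul Y).
\end{equation}
These cumulants are multiplicative, and they vanish unless $\beta$ preserves $g$. Lemma~\ref{lem:generators} for the single factor $\mathbb{C}^D$, followed by Theorem~\ref{thm:Speicher}, shows that the $2^rL$ families are asymptotically free.
\end{proof}

Apart from providing the hypotheses of (1), global invariance was used only to obtain \eqref{eq:orbits}. That property turns out to be necessary as well.

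\begin{corollary}\label{cor:criterion}
Let $\W$ be an LUI family which converges in tensor distribution and has the tensor factorization property. The $2^r$ families $\W^{\ul t}$ are asymptotically tensor free if and only if $\kappa_{\ul\sigma}$ vanishes on $\W$ whenever $\sigma_1,\ldots,\sigma_r$ do not all have the same orbits. In this case, they are also asymptotically free.
\end{corollary}
\begin{proof}
The vanishing condition and \eqref{eq:transposed} give \eqref{eq:orbits}, so the proof above applies. Conversely, suppose that $\kappa_{\ul\sigma}(\ul X)\neq0$ and that the orbits differ. Then there are $s\neq s'$ and an orbit $C$ of $\sigma_s$ with $\sigma_{s'}(C)\neq C$. Let $Y_k$ be $X_k$ transposed on the factor $s$ for $k\in C$, and let $Y_k=X_k$ otherwise. Let $\ul\beta$ be obtained from $\ul\sigma$ by reversing the cycle of $\sigma_s$ on $C$. By \eqref{eq:transposed}, $\kappa_{\ul\beta}(\ul Y)=\kappa_{\ul\sigma}(\ul X)\neq0$, although $\beta_{s'}=\sigma_{s'}$ does not preserve $k\mapsto\ul t(k)$.
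\end{proof}

\begin{remark}
For every family $\W$ as in the first sentence of Corollary~\ref{cor:criterion}, the two families $\W^{\ul t}$ and $\W^{-\ul t}$ are asymptotically tensor free. Indeed, each function $\eps_s$ then determines which family an argument comes from, so \eqref{eq:transposed} and Lemma~\ref{lem:generators} apply. The choice $\ul t=(1,\ldots,1)$ recovers the tensor freeness of $\W$ and its transpose from \cite[Theorem 8.6]{NP25}.
\end{remark}

\end{document}
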